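\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\OK{\mathcal O_K}
\newcommand\Kcyc{K_{\mathrm{cyc}}}
\newcommand\A{\mathbf A}
\newcommand\B{\mathbf B}
\newcommand\Bcris{\mathrm B_{\mathrm{cris}}}
\newcommand\Bst{\mathrm B_{\mathrm{st}}}
\newcommand\BdR{\mathrm B_{\mathrm{dR}}}
\newcommand\Brig{\mathbf B^+_{\mathrm{rig},K}}
\newcommand\Dp{\mathrm D^+}
\newcommand\DL{\mathrm D_L}
\newcommand\DLp{\mathrm D_L^+}
\newcommand\Duni{\mathrm D_L^{+,\mathrm{uni}}}
\newcommand\Dcris{\mathrm D_{\mathrm{cris}}}
\newcommand\Dst{\mathrm D_{\mathrm{st}}}
\newcommand\NN{\mathcal N}
\newcommand\Fil{\operatorname{Fil}}
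\newcommand\Gal{\operatorname{Gal}}

\title[Naive representations and Kummer twists]{Wach modules of naive representations by twisting the Galois action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11F80}
\keywords{$p$-adic representations, Griffiths transversality, Kummer cocycle, Wach modules}

\begin{document}

\begin{abstract}
Tavares Ribeiro attached Wach modules to the absolutely semi-stable representations whose monodromy satisfies Griffiths transversality, and characterised these representations by the existence of such a module. We give a short proof of his theorems. Multiplying the Galois action by an exponential of the Kummer cocycle turns such a representation into a crystalline one on the same vector space, and the two representations have the same Wach module.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation}
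Throughout, $\OK$ is the ring of Witt vectors of a perfect field $k$ of characteristic $p>0$, and $K=\OK[1/p]$. We write $G_F=\Gal(\overline K/F)$ for $K\subset F\subset\overline K$. A \emph{representation} is a continuous finite-dimensional $\Q_p$-representation of $G_K$. Unadorned tensor products are over $\Q_p$.

Choose compatible systems $\varepsilon=(\zeta_{p^n})_n$ of primitive $p^n$-th roots of unity and $\rho=(\pi_n)_n$ of $p^n$-th roots of $p$. They generate fields $\Kcyc$ and $K_\pi$ over $K$, with compositum $L$. Put
$$H_K=G_{\Kcyc},\qquad \Gamma=\Gal(\Kcyc/K),\qquad G=\Gal(L/K).$$
The cyclotomic character $\chi$ and the Kummer cocycle $\xi$ are defined by $g(\varepsilon)=\varepsilon^{\chi(g)}$ and $g(\rho)=\rho\,\varepsilon^{\xi(g)}$. They factor through $G$, and
\begin{equation}\label{cocycle}
\xi(gg')=\xi(g)+\chi(g)\xi(g').
\end{equation}
Let $\tau$ be the topological generator of $\Gal(L/\Kcyc)$ with $\xi(\tau)=1$ if $p$ is odd and $\xi(\tau)=2$ if $p=2$ (see \S\ref{phiG}). For odd $p$ we also view $\Gamma$ as the subgroup $\Gal(L/K_\pi)$ of $G$. Finally, $S$ is the principal ideal domain $\B_K^+=\OK[[X]][1/p]$.

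\subsection{Wach modules and naive representations}
By the work of Wach \cite{Wach} and Colmez \cite{Colmez}, crystalline representations are those whose $(\varphi,\Gamma)$-module contains a suitable $S$-lattice on which $\Gamma$ acts, modulo $X$, by a power of $\chi$. Berger \cite{Berger} singled out a canonical lattice, the Wach module, and recovered $\Dcris$ from it.

A semi-stable representation $V$ is \emph{naive}, in Breuil's terminology \cite{Breuil}, if $N(\Fil^i\Dst(V))\subset\Fil^{i-1}\Dst(V)$ for all $i$. Tavares Ribeiro \cite{TR} extended the theory to naive representations by replacing $\Kcyc$ with $L$. We give a simpler proof of his main results, which are the following (the notation is recalled in \S\ref{Fontaine}).

\begin{thm}\label{thmA}
A representation $V$ of dimension $d$ is naive if and only if $\DLp(V)$ contains a $G$-stable free $S$-module $\NN$ of rank $d$ such that $G$ acts trivially on $(\NN/X\NN)(h)$ for some $h\in\Z$. For odd $p$, it is equivalent to ask only that $\Gamma$ act trivially on $(\NN/X\NN)(h)$.
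\end{thm}

\begin{thm}\label{thmB}
Let $V$ be naive and positive, of dimension $d$. Exactly one $S$-submodule $\NN(V)$ of $\DLp(V)$ has the following properties:
\begin{enumerate}
\item it is free of rank $d$ and spans $\DL(V)$;
\item it is $G$-stable, and $G$ acts trivially on $\NN(V)/X\NN(V)$;
\item it contains $X^r\Duni(V)$ for some $r\ge0$.
\end{enumerate}
This module is $\varphi$-stable, and the series $N=\frac1{\xi(\tau)X}\log\tau$ defines a nilpotent endomorphism of it. For the filtration induced by
\begin{equation}\label{fil}
\Fil^i\NN(V)=\{x\in\NN(V):\ \varphi(x)\in(\varphi(X)/X)^i\,\NN(V)\},
\end{equation}
the quotient $\NN(V)/X\NN(V)$ is isomorphic to $\Dst(V)$ as a filtered $(\varphi,N)$-module.
\end{thm}

For odd $p$ these are Theorems 1.1 and 1.2 of \cite{TR}. They are formulated there using a decomposition $G=\Z_p\rtimes\Gamma$ which fails for $p=2$. The statements above include the adjustment needed at that prime (Remark \ref{two}).

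The proof rests on one construction. If $V$ is naive, the operator $\nu=t\otimes N$ on $\Bst\otimes_K\Dst(V)$ preserves $V$, and $g\mapsto\exp(-\xi(g)\nu)\,g$ is a crystalline representation $W$ on the same vector space. Then $\DLp(V)=\DLp(W)$, and $\NN(V)$ is Berger's module $\NN(W)$ itself. For the converse in Theorem \ref{thmA}, Cramer's rule and the one-dimensional case show that $\log\tau$ comes from an endomorphism of $V$, by which we twist again.

The only earlier proof we know is that of \cite{TR}. It finds a crystalline representation $\widetilde V$ inside $V\otimes\operatorname{Sym}^{d-1}V_2$, where $V_2$ comes from the Tate curve, by studying the admissibility of a second filtration. It then transports the Wach module of $\widetilde V$ through an auxiliary period ring $\B^+_{\log}$ and functor $\mathrm D^+_{\log}$, which are controlled by a transcendence lemma. None of these constructions is needed here. Like \cite{TR}, we take the crystalline theory (\S\ref{cris}) as known. We use no result of \cite{TR}.

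Several ideas are borrowed. The twist imitates the Grothendieck--Deligne passage from $\ell$-adic representations to Weil--Deligne representations \cite[\S8]{Deligne}. Raynaud \cite{Raynaud} removes the monodromy of a $1$-motive in a similar way. Our $W$ is isomorphic to $\widetilde V$, and the fact that $V$ and $\widetilde V$ agree on $G_{K_\pi}$ is obtained in \cite[Corollaire 3.13]{TR} as a consequence of the construction there. The origins of the three lemmas of \S\ref{Wachsec} are indicated where they occur.

In \S\ref{appl} we note that the twist also yields the two applications given in \cite{TR}, including the unramified case of Kisin's full faithfulness theorem.

\section{Fontaine's theory}\label{Fontaine}

\subsection{$(\varphi,\Gamma)$-modules}

\subsubsection{The cyclotomic setting}
We use the rings of \cite{Fon90}. Let $\widetilde\A^+\subset\widetilde\A$ be the rings of Witt vectors of $\varprojlim_{x\mapsto x^p}\mathcal O_{\mathbb C_p}$ and of its fraction field, and let $X=[\varepsilon]-1$. Thus
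$$\varphi(X)=(1+X)^p-1,\qquad g(X)=(1+X)^{\chi(g)}-1 .$$
The $p$-adic completion $\A_K$ of $\OK[[X]][1/X]$ is a discrete valuation ring with residue field $k((X))$. Let $\A\subset\widetilde\A$ be the $p$-adic completion of its maximal unramified extension, and put
$$\B_K=\A_K[1/p],\qquad \B=\A[1/p],\qquad \B^+=(\A\cap\widetilde\A^+)[1/p].$$
Then $\B$ is a field, $\B^{\varphi=1}=\Q_p$, $\B^{H_K}=\B_K$ and $(\B^+)^{H_K}=S$. If $T$ is a stable lattice in a representation $V$, then $H_K$ acts on each $(\A/p^m)\otimes_{\Z_p}T$ with open stabilisers. In other words, its action on $\B\otimes V$ is continuous for the $p$-adic topology.

\begin{thm}[{Fontaine \cite[B.1.4.2]{Fon90}}]\label{Fon}
For every representation $V$, the $S$-module $\Dp(V)=(\B^+\otimes V)^{H_K}$ is free of finite rank, and $\B\otimes_S\Dp(V)\to\B\otimes V$ is injective.
\end{thm}

One says that $V$ has \emph{finite height} if this rank is $\dim V$.

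\subsubsection{$(\varphi,G)$-modules}\label{phiG}
By \eqref{cocycle}, the pair $(\xi,\chi)$ embeds $G$ in $\Z_p\rtimes\Z_p^\times$, and $\chi$ is onto. We have $\xi(H_K)=p^s\Z_p$, where $s$ is the largest integer with $\pi_s\in\Kcyc$. For odd $p$ the extension $K(\pi_1)/K$ is not Galois, so $s=0$ and $G=\Z_p\rtimes\Gamma$. For $p=2$ we have $\pi_1\in K(\zeta_8)$ while $K(\pi_2)/K$ is not Galois, so $s=1$. This justifies our choice of $\tau$. In both cases $g\tau g^{-1}=\tau^{\chi(g)}$ for $g\in G$.

Put $\DL(V)=(\B\otimes V)^{G_L}$, a vector space over $\B_L=\B^{G_L}$, and
$$\DLp(V)=(\B^+\otimes V)^{G_L},\qquad \Duni(V)=\bigcup_n\ker\big((\tau-1)^n\mid\DLp(V)\big).$$
On $\Duni(V)$, which is $\varphi$-stable, the operator $\ell=\xi(\tau)^{-1}\log\tau$ is $S$-linear, is locally nilpotent and commutes with $\varphi$. The identity $\tau^ax=\exp(a\log\tau)x$ extends by continuity from $a\in\Z$ to $a\in\Z_p$. It follows that $\Duni(V)$ is $G$-stable and that, on this module,
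\begin{equation}\label{ell}
\sigma=\exp(\xi(\sigma)\ell)\quad(\sigma\in H_K),\qquad g\ell g^{-1}=\chi(g)\ell\quad(g\in G_K).
\end{equation}
In particular its $\tau$-invariants are $\Dp(V)$.

\subsection{$p$-adic Hodge theory}

\subsubsection{Semi-stable representations}
The facts in this paragraph are in \cite{Fon94}. We have $\B^+\subset\Bcris\subset\Bst=\Bcris[u]\subset\BdR$, where $u=\log([\rho]/p)$. As in \cite{TR}, this corresponds to the choice $\log p=0$, and $N=-d/du$. Let $t=\log[\varepsilon]$, a unit of $\Bcris$. Then $\Fil^i\BdR=t^i\BdR^+$, $u\in\Fil^1\BdR$, and
$$\varphi(t)=pt,\qquad\varphi(u)=pu,\qquad g(t)=\chi(g)t,\qquad g(u)=u+\xi(g)t .$$
A representation $V$ is semi-stable if $\Dst(V)=(\Bst\otimes V)^{G_K}$ has dimension $\dim V$ over $K$. In that case
\begin{equation}\label{comp}
\Bst\otimes_K\Dst(V)=\Bst\otimes V,
\end{equation}
compatibly with $G_K$, $\varphi$, $N$ and, after extension to $\BdR$, with the filtrations. Moreover
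\begin{equation}\label{recover}
V=\Fil^0(\Bst\otimes V)^{\varphi=1,\,N=0}.
\end{equation}
A semi-stable $V$ is crystalline if and only if it is potentially crystalline, if and only if $N=0$ on $\Dst(V)$; then $\Dst(V)=\Dcris(V)$. It is \emph{positive} if $\Fil^0\Dst(V)=\Dst(V)$. Tate twists preserve naivety, and $V(h)$ is positive for $h\ll0$.

\subsubsection{Kummer twists and the Tate curve}
A \emph{monodromy map} of a representation $V$ is a nilpotent $\nu\in\operatorname{End}_{\Q_p}(V)$ such that $g\nu g^{-1}=\chi(g)\nu$ for all $g\in G_K$. We also write $\nu$ for its extensions of scalars. By \eqref{cocycle}, the formula
$$g*v=\exp(\xi(g)\nu)\,gv$$
defines a new representation $V^\nu$ on the vector space $V$. The map $\nu$ is again a monodromy map of $V^\nu$, and $(V^\nu)^{-\nu}=V$.

\begin{prop}\label{twist}
The operator $\alpha=\exp(-\frac ut\nu)$ on $\Bst\otimes V$ induces an isomorphism of filtered $\varphi$-modules $\Dst(V)\to\Dst(V^\nu)$. Under it, the operator $N$ of $\Dst(V^\nu)$ corresponds to $N+t^{-1}\nu$.
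\end{prop}

\begin{proof}
We have $g(\frac ut\nu)g^{-1}=(\frac ut+\xi(g))\nu$, hence $\exp(\xi(g)\nu)\,g\,\alpha=\alpha\,g$. So $\alpha$ is an equivariant isomorphism $\Bst\otimes V\to\Bst\otimes V^\nu$. Since $u/t$ is fixed by $\varphi$ and lies in $\Fil^0$, both $\alpha$ and $\alpha^{-1}$ commute with $\varphi$ and preserve the filtration. Finally, $N(u)=-1$ gives $N\alpha=\alpha(N+t^{-1}\nu)$.
\end{proof}

\begin{cor}\label{naive}
A representation $V$ is naive if and only if $V=W^\nu$ for a crystalline representation $W$ and a monodromy map $\nu$ of $W$. In that case $\Dst(V)$ is isomorphic to $\Dcris(W)$ equipped with $N=t^{-1}\nu$.
\end{cor}

\begin{proof}
The last assertion is Proposition \ref{twist}. It shows that $W^\nu$ is naive, because $t^{-1}\nu$ maps $\Fil^i$ to $\Fil^{i-1}$.

Conversely, let $V$ be naive, and let $\nu$ be the nilpotent $\Bst$-linear operator $t\otimes N$ on the left side of \eqref{comp}. It commutes with the total monodromy $N\otimes1+1\otimes N$. It commutes with $\varphi$, because $\varphi(t)=pt$ and $N\varphi=p\varphi N$. It preserves the filtration, by transversality. By \eqref{recover} it therefore preserves $V$, and it is a monodromy map since $g(t)=\chi(g)t$. By Proposition \ref{twist}, $W=V^{-\nu}$ is semi-stable with monodromy $N-t^{-1}\nu=0$.
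\end{proof}

\begin{exe}\label{Tate}
Let $v_0,v_1$ be the standard basis of $W=\Q_p\oplus\Q_p(-1)$, and set $\nu v_1=v_0$, $\nu v_0=0$. The twist $V_2=W^\nu$ is the dual of the rational Tate module of the Tate curve with parameter $p$. It is semi-stable with $N\neq0$. An element $\sigma\in H_K$ fixes $v_0$ and sends $v_1$ to $v_1+\xi(\sigma)v_0$.
\end{exe}

\section{Wach modules}\label{Wachsec}

\subsection{The absolutely crystalline case}\label{cris}
We use the following results, all of which are also used in \cite{TR}.

\begin{thm}[Wach \cite{Wach}, Colmez \cite{Colmez}]\label{WC}
Let $W$ be a representation of dimension $d$.
\begin{enumerate}[(i)]
\item If $\Dp(W)$ contains a $\Gamma$-stable free $S$-module $M$ of rank $d$ such that $\Gamma$ acts trivially on $M/XM$, then $W$ is crystalline.
\item If $W$ is de Rham and has finite height, it is potentially crystalline.
\item If $W$ is crystalline, it has finite height.
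\end{enumerate}
\end{thm}

Let $\Brig\subset\Bcris$ be the ring of series in $K[[X]]$ that converge for $|X|<1$.

\begin{thm}[{Berger \cite[II.1.1, II.2.1, III.4.4]{Berger}}]\label{Ber}
Let $W$ be crystalline and positive, of dimension $d$. There is a free $S$-submodule $\NN(W)\subset\Dp(W)$ of rank $d$, stable under $\varphi$ and $\Gamma$, such that $\Gamma$ acts trivially on $\NN(W)/X\NN(W)$ and $X^r\Dp(W)\subset\NN(W)$ for some $r\geq0$. Inside $\Bcris\otimes W$ one has
$$\Dcris(W)\subset\Brig\otimes_S\NN(W).$$
Reduction modulo $X$ is an isomorphism $\Dcris(W)\to\NN(W)/X\NN(W)$ of filtered $\varphi$-modules, where $\NN(W)$ is filtered as in \eqref{fil}.
\end{thm}

\subsection{From the naive case to the crystalline case}
We first show that replacing $\Kcyc$ by $L$ adds no unipotent vectors to a crystalline representation. The use of Theorem \ref{WC}(ii) for $V_2$ is taken from the proof of \cite[Lemme 3.5]{TR}.

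\begin{lem}\label{uni}
If $W$ is crystalline, then $\Duni(W)=\Dp(W)$.
\end{lem}

\begin{proof}
Take first $W=\Q_p$. If $\ell\neq0$ on $\Duni(\Q_p)$, there is an $x$ in this module with $y=\ell x\ne0$ and $\ell y=0$. By \eqref{ell}, each $\sigma\in H_K$ fixes $y$ and sends $x$ to $x+\xi(\sigma)y$. Then $v_0$ and $yv_1-xv_0$ are independent elements of $\Dp(V_2)$, so $V_2$ has finite height. As $V_2$ is semi-stable with $N\ne0$, this contradicts Theorem \ref{WC}(ii).

In general the dual $W^*$ is crystalline, so it has finite height. The elements $f\in\Dp(W^*)$ are thus $H_K$-equivariant linear forms $\B^+\otimes W\to\B^+$ whose common kernel is zero. For $x\in\Duni(W)$, each $f(x)$ lies in $\Duni(\Q_p)$, so $f(\tau x-x)=0$. Hence $\tau x=x$.
\end{proof}

A \emph{pre-Wach module} of a representation $V$ is a finitely generated $S$-submodule $M\subset\DLp(V)$ such that $(g-1)M\subset XM$ for all $g\in G$. It is free, since $S$ is principal. As $G$ acts trivially on $S/XS$, the condition can be checked on generators of $M$.

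The next lemma is Berger's uniqueness argument \cite[II.1.1]{Berger}, with a character inserted.

\begin{lem}\label{weight}
Let $M,M'$ be pre-Wach modules, let $j\in\Z$, and let $f:M\to M'[1/X]$ be an $S$-linear map with $gfg^{-1}=\chi(g)^jf$ for all $g\in G$. Then $f(M)\subset X^jM'$.
\end{lem}

\begin{proof}
Suppose $f\ne0$, and let $s$ be the largest integer with $f(M)\subset X^sM'$. Then $X^{-s}f$ induces a nonzero map $\bar f:M/XM\to M'/XM'$. Since $g(X)/X\equiv\chi(g)$ modulo $X$, we have $g\bar fg^{-1}=\chi(g)^{j-s}\bar f$. But $G$ acts trivially on both quotients, so $s=j$.
\end{proof}

\begin{prop}\label{reduction}
Let $V$ be naive and positive, and write $V=W^\nu$ as in Corollary \ref{naive}. Then $\Duni(V)=\Dp(W)$, the operator $\ell$ of $\Duni(V)$ is $\nu$, and $\NN(W)$ is a pre-Wach module of $V$ with $\nu\NN(W)\subset X\NN(W)$.
\end{prop}

\begin{proof}
Since $\xi$ vanishes on $G_L$, we have $\DLp(V)=\DLp(W)$. The two actions of $\tau$ on this module differ by the factor $\exp(\xi(\tau)\nu)$, which is unipotent and commutes with both. Hence $\Duni(V)=\Duni(W)$, and this is $\Dp(W)$ by Lemma \ref{uni}. On it, the action of $\tau$ coming from $V$ is $\exp(\xi(\tau)\nu)$, so $\ell=\nu$.

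By Corollary \ref{naive}, $W$ is positive, so $\NN(W)$ is defined. The map $\nu$ sends it into $\Dp(W)\subset\NN(W)[1/X]$. Lemma \ref{weight}, applied to $W$ with $j=1$, gives $\nu\NN(W)\subset X\NN(W)$. Therefore $\exp(\xi(g)\nu)\,g$ preserves $\NN(W)$ and is the identity modulo $X$.
\end{proof}

\subsection{The Wach module of a naive representation}
It remains to study arbitrary pre-Wach modules. The following lemma replaces \cite[Lemmes 3.15 and 3.16]{TR}, where the characteristic polynomial of $\log\tau$ is used in place of that of $\tau$.

\begin{lem}\label{unipotent}
Every pre-Wach module $M$ of a representation $V$ is contained in $\Duni(V)$.
\end{lem}

\begin{proof}
Note first that $(\A_K/p^m)^{\Gamma'}=\OK/p^m$ for every open subgroup $\Gamma'\subset\Gamma$. By induction on $m$ it suffices to treat $m=1$. If $k((X))^{\Gamma'}$ were larger than $k$, it would contain $k((f))$ for some $f\neq0$ of positive valuation. This is impossible, since $k((X))$ is finite over $k((f))$ and the infinite group $\Gamma'$ acts faithfully.

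Let $E$ be the $\B_K$-span of $M$ in $\B\otimes V$, and let $T\subset V$ be a stable lattice. As $E$ is finite-dimensional over the complete field $\B_K$, the intersection $E_0=E\cap(\A\otimes_{\Z_p}T)$ is a $G$-stable $\A_K$-lattice in $E$. Let $P\in\A_K[Z]$ be the characteristic polynomial of $\tau$ on $E_0$.

Fix $m$. The module $E_0/p^m$ is finitely generated and embeds in $(\A/p^m)\otimes_{\Z_p}T$, so $\tau^{p^n\Z_p}$ acts trivially on it for some $n$. If $\chi(g)\equiv1$ modulo $p^n$, then $g\tau g^{-1}=\tau^{\chi(g)}$ acts on $E_0/p^m$ as $\tau$ does, whence $g(P)\equiv P$ modulo $p^m$. By the first paragraph, $P\in\OK[Z]+p^m\A_K[Z]$. This holds for all $m$, so $P\in\OK[Z]$.

Write $P=(Z-1)^aQ$ with $Q\in\OK[Z]$ and $Q(1)\ne0$. The endomorphism $Q(\tau)$ of the free $S$-module $M$ is congruent to $Q(1)$ modulo $X$, so it has nonzero determinant and is injective. Since $P(\tau)M=0$, we get $(\tau-1)^aM=0$.
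\end{proof}

\begin{prop}\label{Cramer}
If a representation $V$ of dimension $d$ has a pre-Wach module $\NN$ of rank $d$, then $\B\otimes_S\Duni(V)\to\B\otimes V$ is an isomorphism.
\end{prop}

\begin{proof}
We may assume $d\geq1$. As $\varphi(X)\in XS$, the module $M=\sum_{i=0}^mS\varphi^i(\NN)$ is a pre-Wach module for every $m$. Take $m$ so large that its span $\B M\subset\B\otimes V$ is $\varphi$-stable. With respect to a basis of $V$, consider the reduced echelon basis of $\B M$. Each of its vectors has the same pivot coordinates as its image under $\varphi$, so it is fixed by $\varphi$ and lies in $V$. Thus $\B M=\B\otimes V'$, where $V'=\B M\cap V$ is a subrepresentation, say of dimension $n$. In particular $M$ is a pre-Wach module of $V'$, and $M\subset\Duni(V')$ by Lemma \ref{unipotent}.

We claim that $\Duni(\det V')$ has rank one over $S$. The exterior products of $n$ elements of $M$ generate a nonzero pre-Wach module $\Lambda$ of $\det V'$. By Lemma \ref{unipotent}, $\Lambda_0=\Lambda\cap\Dp(\det V')$ is nonzero. It is a pre-Wach module, because it is $G$-stable and $\Lambda_0\cap X\Lambda=X\Lambda_0$. By Theorem \ref{Fon}, both $\Lambda_0$ and $\Dp(\det V')$ are free of rank one. So $\det V'$ is crystalline by Theorem \ref{WC}(i), and Lemma \ref{uni} proves the claim.

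Choose a $\B$-basis $x_1,\dots,x_n$ of $\B\otimes V'$ in $M$, and let $x=\sum c_ix_i\in\Duni(V')$ with $c_i\in\B$. Then
$$x_1\wedge\dots\wedge x_{i-1}\wedge x\wedge x_{i+1}\wedge\dots\wedge x_n=c_i\;x_1\wedge\dots\wedge x_n .$$
Both exterior products lie in $\Duni(\det V')$, since a tensor product of unipotent operators is unipotent. By the claim, $c_i\in\operatorname{Frac}S$. Hence $\Duni(V')$ has rank $n$, and $\B\otimes_S\Duni(V')\to\B\otimes V'$ is an isomorphism. Finally $\NN\subset\Duni(V')$ has rank $d$, so $n=d$ and $V'=V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We have $\DLp(V(h))=\DLp(V)(h)$, so the condition says that some $V(h)$ has a pre-Wach module of rank $d$. If $V$ is naive, Proposition \ref{reduction} provides one for $h\ll0$.

For the converse we may assume $h=0$. By Proposition \ref{Cramer}, $\ell$ extends to a nilpotent $\B$-linear operator $\nu$ on $\B\otimes V$. It commutes with $\varphi$, so it preserves $V=(\B\otimes V)^{\varphi=1}$. By \eqref{ell} it is a monodromy map of $V$. Put $W=V^{-\nu}$.

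By Lemma \ref{unipotent} we have $\NN\subset\Duni(V)$, and $(\tau-1)\NN\subset X\NN$ gives $\ell\NN\subset X\NN$. The action of $g\in G_K$ on $\NN$ coming from $W$ is $\exp(-\xi(g)\ell)\,g$. It preserves $\NN$ and is trivial modulo $X$. For $g\in H_K$ it is trivial, by \eqref{ell}, so $\NN\subset\Dp(W)$. Theorem \ref{WC}(i) shows that $W$ is crystalline, and $V=W^\nu$ is naive by Corollary \ref{naive}.

Finally, let $p$ be odd and let $\gamma\in\Gamma$ satisfy $\chi(\gamma)=-1$. Then $\tau^a\gamma\tau^{-a}\gamma^{-1}=\tau^{2a}$ for all $a\in\Z_p$, so the conjugates of $\Gamma$ generate $G$. An action of $G$ is therefore trivial as soon as its restriction to $\Gamma$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Write $V=W^\nu$ with $W$ crystalline, and set $\NN(V)=\NN(W)$. By Theorem \ref{Fon}, a basis of this module is a $\B$-basis of $\B\otimes V$. It is fixed by $G_L$, so it is a $\B_L$-basis of $\DL(V)$. This gives (1). Properties (2) and (3), and stability under $\varphi$, follow from Proposition \ref{reduction} and Theorem \ref{Ber}.

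Let $\NN'$ be any module satisfying (1)--(3), and let $M$ be a pre-Wach module of $V$. Lemma \ref{unipotent} gives $M\subset\Duni(V)\subset\NN'[1/X]$, and Lemma \ref{weight} with $j=0$ gives $M\subset\NN'$. So $\NN'$ is the largest pre-Wach module of $V$. This proves uniqueness.

By Proposition \ref{reduction}, the series $\log\tau$ is a finite sum on $\NN(V)$, and $N=X^{-1}\nu$ is a nilpotent endomorphism of $\NN(V)$. The Frobenius and the filtration \eqref{fil} are the same for $V$ and $W$. So Corollary \ref{naive} and Theorem \ref{Ber} give isomorphisms of filtered $\varphi$-modules
$$\Dst(V)\simeq\Dcris(W)\simeq\NN(V)/X\NN(V),$$
and the first takes the monodromy of $\Dst(V)$ to $t^{-1}\nu$. For $x\in\Dcris(W)$ we have, in $\Brig\otimes_S\NN(W)$,
$$X^{-1}\nu x=\frac tX\cdot t^{-1}\nu x .$$
Since $t/X\in1+X\Brig$, the second isomorphism takes $t^{-1}\nu$ to $N$.
\end{proof}

\begin{rmq}\label{two}
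For $p=2$ one cannot replace $G$ by $\Gal(L/K_\pi)$ in the triviality condition of Theorem \ref{thmA}. Let $V$ be the quadratic character of $K(\pi_1)/K$. It is ramified and of finite order, hence not semi-stable. Yet $\NN=S\otimes V$ is $G$-stable, and $\Gal(L/K_\pi)$ acts trivially on $\NN/X\NN$.
\end{rmq}

\section{Applications}\label{appl}
The following two statements are deduced in \cite[\S4]{TR} from the theory of Wach modules. Both follow from the twist alone.

\begin{prop}\label{repG}
Let $V$ be a semi-stable representation that factors through $G$. Then $V=W^\nu$, where $W$ is a direct sum of representations $\Q_p(j)$. In particular $V$ is naive, it is crystalline if and only if $\nu=0$, and it is a direct sum of representations $(\operatorname{Sym}^iV_2)(j)$.
\end{prop}

\begin{proof}
As $\tau$ is conjugate to $\tau^{1+p}$, its eigenvalues on $V$ are roots of unity (this is Grothendieck's argument). Choose $m\ge1$ with $\tau^m$ unipotent. Then $\nu=\xi(\tau^m)^{-1}\log\tau^m$ is a monodromy map, $W=V^{-\nu}$ is semi-stable by Proposition \ref{twist}, and $\tau^m$ acts trivially on $W$.

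An open subgroup of $G_K$ therefore acts on $W$ through $\chi$, and the Sen operator of $W$ is $\log g/\log\chi(g)$ for $g$ close to $1$ with $\chi(g)\neq1$. This operator commutes with $G_K$, and it is diagonalisable with integer eigenvalues because $W$ is Hodge--Tate \cite{Sen}. Hence $W=\bigoplus_jW_j$, where $W_j(-j)$ has finite image. Being semi-stable, $W_j(-j)$ is unramified. Now $L/K$ is totally ramified, since the index of $G$ in $\Z_p\rtimes\Z_p^\times$ found in \S\ref{phiG} is unchanged by unramified extensions of $K$. So $W_j(-j)$ is trivial.

The remaining assertions follow from Corollary \ref{naive} and the choice of a homogeneous Jordan basis for $\nu$, which maps $W_j$ to $W_{j+1}$.
\end{proof}

\begin{thm}[Kisin \cite{Kisin}]
Restriction from $G_K$ to $G_{K_\pi}$ is fully faithful on crystalline representations.
\end{thm}

\begin{proof}
Taking internal Homs, it suffices to show that $V^{G_{K_\pi}}=V^{G_K}$ for $V$ crystalline. The left side lies in the crystalline subrepresentation $V^{G_L}$, which is a sum of $\Q_p(j)$'s by Proposition \ref{repG}. As $\chi(G_{K_\pi})$ is infinite, only $j=0$ contributes.
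\end{proof}

A short proof of this theorem that also covers ramified base fields is given in \cite{BTR}.

\begin{thebibliography}{BTR12}

\bibitem[Ber04]{Berger}
L. Berger, \emph{Limites de repr\'esentations cristallines}, Compos. Math. \textbf{140} (2004), 1473--1498.

\bibitem[Bre97]{Breuil}
C. Breuil, \emph{Repr\'esentations $p$-adiques semi-stables et transversalit\'e de Griffiths}, Math. Ann. \textbf{307} (1997), 191--224.

\bibitem[BTR12]{BTR}
A. Beilinson and F. Tavares Ribeiro, \emph{On a theorem of Kisin}, arXiv:1205.2913.

\bibitem[Col99]{Colmez}
P. Colmez, \emph{Repr\'esentations cristallines et repr\'esentations de hauteur finie}, J. Reine Angew. Math. \textbf{514} (1999), 119--143.

\bibitem[Del73]{Deligne}
P. Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973, 501--597.

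\bibitem[Fon90]{Fon90}
J.-M. Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux I}, The Grothendieck Festschrift II, Progr. Math. 87, Birkh\"auser, 1990, 249--309.

\bibitem[Fon94]{Fon94}
J.-M. Fontaine, \emph{Le corps des p\'eriodes $p$-adiques} and \emph{Repr\'esentations $p$-adiques semi-stables}, Ast\'erisque \textbf{223} (1994), 59--111 and 113--184.

\bibitem[Kis06]{Kisin}
M. Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006, 459--496.

\bibitem[Ray94]{Raynaud}
M. Raynaud, \emph{$1$-motifs et monodromie g\'eom\'etrique}, Ast\'erisque \textbf{223} (1994), 295--319.

\bibitem[Sen80]{Sen}
S. Sen, \emph{Continuous cohomology and $p$-adic Galois representations}, Invent. Math. \textbf{62} (1980), 89--116.

\bibitem[TR12]{TR}
F. Tavares Ribeiro, \emph{Sur les repr\'esentations absolument na\"ives et leur module de Wach}, arXiv:1210.2912.

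\bibitem[Wac96]{Wach}
N. Wach, \emph{Repr\'esentations $p$-adiques potentiellement cristallines}, Bull. Soc. Math. France \textbf{124} (1996), 375--400.

\end{thebibliography}
\end{document}
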